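# Geproci sets: collinear points, rich planes and duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite set spanning complex projective space is *geproci* if its general projection to a hyperplane is a complete intersection. We prove that every geproci set other than four points in $\mathbb P^3$ contains three collinear points. In particular, no other geproci set is in linear general position. We then prove a structure theorem for every $(a,b)$-geproci set in $\mathbb P^3$: exactly $ab$ planes contain $a+b-1$ of its points, these planes form a dual geproci set, and those through any one of its points form a free arrangement. It follows that a geproci set on a smooth quadric is a grid. This answers three questions of Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond.

## 1. Introduction

We work over $\mathbb C$. A finite set $Z$ spanning $\mathbb P^n$, $n\ge3$, is *geproci of type* $(d_1\le\dots\le d_{n-1})$ if its projection from a general point is a complete intersection of that type. Necessarily $d_1\ge2$. In $\mathbb P^3$ we write the type as $(a,b)$. The basic examples are *grids*: the $ab$ intersection points of $a$ skew lines with $b$ skew lines, each line of one family meeting each line of the other.

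### Previous results

Polizzi asked in 2011 for a classification of geproci sets. Examples other than grids come from the root systems $D_4$ and $F_4$ [CM], the Klein configuration [PSS], and $H_4$ [WZ].

The monograph [C1] constructs non-grids for all $4\le a\le b$, classifies the case $a=3$, and excludes type $(2,2,2)$ in $\mathbb P^4$. Type $(4,4)$ has also been classified (see [HMN]). *Half grids*, the non-grids for which one of the two curves can be taken to be a union of lines, are described in [C2]. In positive characteristic there are geproci sets in every dimension [C3].

The introduction of [C1] asks:

1. Does every geproci set other than a grid contain three collinear points?
2. Must a geproci set in linear general position have exactly four points?
3. Must a geproci set on a smooth quadric surface be a grid?

To my knowledge these questions have remained open, and no structure theorem for arbitrary geproci sets was known. We answer all three affirmatively.

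### Results

**Theorem A.** *Let $Z$ be a finite set spanning $\mathbb P^n$, $n\geq 3$, whose general projection is arithmetically Gorenstein. If no three points of $Z$ are collinear, then $|Z|=n+1$. In particular, the only geproci sets without three collinear points are sets of four points in $\mathbb P^3$.*

Let $Q\subset\mathbb P^5$ be the Klein quadric of lines in $\mathbb P^3$. Write $\alpha_z\subset Q$ for the plane of lines through a point $z$, and $\beta_T\subset Q$ for the plane of lines in a plane $T$.

**Theorem B.** *Let $Z\subset\mathbb P^3$ be $(a,b)$-geproci, $a\le b$. Let $Z^\vee$ be the set of planes containing more than $b$ points of $Z$.*

1. *$Z^\vee$ has exactly $ab$ elements. Each contains exactly $a+b-1$ points of $Z$, and each point of $Z$ lies on exactly $a+b-1$ of them.*
2. *The reduced surface $\bigcup_{z\in Z}\alpha_z\cup\bigcup_{T\in Z^\vee}\beta_T$ is the complete intersection of $Q$ with hypersurfaces of degrees $a$ and $b$.*
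3. *The planes of $Z^\vee$ through any point of $Z$ form a free arrangement with exponents $(1,a-1,b-1)$.*
4. *$Z^\vee$ is $(a,b)$-geproci in the dual space, and $Z^{\vee\vee}=Z$.*
5. *If a line contains exactly $k$ points of $Z$ and lies in exactly $l$ planes of $Z^\vee$, and $\max(k,l)\ge2$, then $k=l$.*

**Corollary C.** *Let $Z$ be as in Theorem B.*

1. *For each $z\in Z$, summing over the lines $L$ joining $z$ to other points of $Z$,*
$$\sum_L\binom{|L\cap Z|-1}{2}=\binom{a-1}2+\binom{b-1}2 .$$
2. *If $Z$ lies on a smooth quadric, it is a grid.*
3. *If $b\ge 2a-1$, then $Z$ consists of $b$ points on each of $a$ skew lines. So a geproci set that is neither a grid nor a half grid has $b\le2a-2$.*

We do not decide whether complex geproci sets exist for $n\ge4$. We do extend the exclusion of type $(2,2,2)$.

**Proposition D.** *A geproci set in $\mathbb P^n$ has $d_1\ge n-1$.*

### Method

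We use the idea of Moschetti, Pirola and Stoppino [MPS, §§5–6]. They treat the linear system cut by cones as a function of the vertex, differentiate it, and compute its limits at special vertices from leading coefficients. They do this for a space curve. We do it for a finite set, where the cones of one critical degree cut out a hyperplane, given by the Cayley–Bacharach relation.

Differentiation shows that this relation has poles only along hyperplanes, and its limits give Theorem A. In $\mathbb P^3$, a Hankel determinant then counts the poles exactly. The differentiation is also in the spirit of the Laudal–Strano lifting theorems and of abelian relations in web geometry.

## 2. Moving the vertex

Assume that $Z=\{z_1,\dots,z_N\}$ spans $\mathbb P^n$ and has arithmetically Gorenstein general projection. Choose any affine chart $\mathbb C^n$ containing $Z$. Let $u=(u_1,\dots,u_n)$ be its generic point, and put
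$$K=\mathbb C(u),\qquad v_i=z_i-u\in K^n .$$
The projection of $Z$ from $u$ is $\{[v_i]\}\subset\mathbb P^{n-1}_K$. Let $\mathcal I\subset R=K[v]$ be its ideal and $h$ its Hilbert function.

A *relation of degree $k$* is a vector $(r_i)\in K^N$ with $\sum r_i\,g(v_i)=0$ for all $g\in R_k$. These relations form the degree $-k$ part of the canonical module of $R/\mathcal I$ (see [K]). So the Gorenstein property gives an integer $s$ and $\lambda\in(K^*)^N$ such that
$$\text{the relations of degree }k\text{ are the vectors }(\lambda_i\,g(v_i))_i,\quad g\in R_{s-k}. \tag{1}$$
Thus $h(k)+h(s-k)=N$. Since $h(1)=n<N$, we have $s\ge1$. For a complete intersection, $s=\sum d_j-n$.

**Lemma 1.** *If $\Lambda\subsetneq\mathbb C^n$ is an affine subspace, then $Z\cap\Lambda$ imposes independent conditions on polynomials of degree $\le s$.*

*Proof.* As $u\notin\Lambda$, some linear form takes the value $1$ at all $v_i$ with $z_i\in\Lambda$. Hence, on $Z\cap\Lambda$, forms of degree $s$ in $v_i$ and polynomials of degree $\le s$ in $z_i$ give the same functions. A dependence would be a nonzero relation of degree $s$ with a zero entry, contradicting (1). ∎

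Call a rational function *homogeneous about $z$* if it is homogeneous in $u-z$.

**Proposition 2.** *After multiplying $\lambda$ by an element of $K^*$:*

- *each $\lambda_i$ is homogeneous of degree $-(s+n-1)$ about $z_i$;*
- *the polar divisor of $\lambda_i$ is supported on hyperplanes through $z_i$;*
- *if $\lambda$ has a pole along a hyperplane $T$, the points $z_i$ with maximal pole order span $T$.*

*Proof.* For a constant form $g$ of degree $s-1$, apply $\partial/\partial u_j$ to $\sum_i\lambda_iv_{ij}\,g(v_i)=0$ and sum over $j$. This gives
$$\sum_i\bigl(v_i\cdot\nabla\lambda_i-(s+n-1)\lambda_i\bigr)g(v_i)=0 .$$
By (1) there is $\xi\in K^n$ with
$$\frac{v_i\cdot\nabla\lambda_i}{\lambda_i}=s+n-1+\xi\cdot v_i\qquad\text{for all }i. \tag{2}$$

Let $T=\{f=0\}$ be an irreducible hypersurface, and put $o_i=\operatorname{ord}_f\lambda_i$. The differences $v_i-v_j=z_i-z_j$ span $\mathbb C^n$. So (2) shows that $f\xi$ is regular at the generic point of $T$, and its restriction $\omega$ satisfies
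$$\omega\cdot v_i=o_i\,\nabla f\cdot v_i\quad\text{in }\mathbb C(T). \tag{3}$$
Let $\Lambda$ be the affine span of the points with minimal $o_i$.

If $\Lambda=\mathbb C^n$, then (3) gives $\omega=c_T\nabla f$ with $c_T=\min o_i$.

Suppose $\Lambda\neq\mathbb C^n$. The leading coefficient of $\lambda$ along $T$ is a nonzero relation of degree $s$ over $\mathbb C(T)$, supported in $\Lambda$. If $T\not\subset\Lambda$, the homogenization used in Lemma 1 turns it into a dependence on polynomials of degree $\le s$, contradicting that lemma. So $T=\Lambda$ is a hyperplane. By (3), $\omega$ kills the directions of $T$, so $\omega=c_T\nabla f$. Again by (3), $c_T=o_j$ for every $z_j\notin T$.

In both cases $c_T$ is an integer, and it is zero for all but finitely many $T$. Divide $\lambda$ by $\prod f^{c_T}$. The assertions about poles now hold, and the new $\xi$ is polynomial.

The left side of (2) has degree $\le0$, so each $\xi\cdot v_i$ is constant. Taking differences shows that $\xi$ is constant. Since $\xi\cdot(z_i-u)$ is also constant, $\xi=0$. Now (2) is Euler's identity for the stated homogeneity. ∎

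We normalize $\lambda$ in this way from now on.

If $F\in\mathcal I$ is a form, differentiating $F(u,z_i-u)=0$ gives
$$(\nabla_uF)(u,v_i)=(\nabla_vF)(u,v_i). \tag{4}$$
This is the analogue of the first-order cone formula in [MPS].

**Proof of Proposition D.** Let $F_1,\dots,F_{n-1}$ generate $\mathcal I$, and let $\mathfrak p$ be the ideal generated by all their $v$-derivatives. By (4), the functional $g\mapsto\sum\lambda_ig(v_i)$ on $R_{s-1}$ kills $\mathfrak p_{s-1}$. This functional is nonzero. Otherwise (1) would give a linear form equal to $1$ on all $v_i$, which is impossible because the $z_i-z_j$ span. Hence $\mathfrak p_{s-1}\ne R_{s-1}$.

The common zeros of the derivatives of $F_1,\dots,F_j$ lie in $V(F_1,\dots,F_j)$ by Euler's identity. They miss $V(F_{j+1},\dots,F_{n-1})$ by transversality. So these derivatives generate an ideal of height at least $j+1$.

Therefore $\mathfrak p$ contains a regular sequence of degrees $d_1-1,d_1-1,d_2-1,\dots,d_{n-1}-1$. Its socle degree is $s+d_1-n$, so $s-1\le s+d_1-n$. ∎

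## 3. Limits of the relation

Let $\Lambda\subseteq\mathbb C^n$ be an affine subspace of dimension $\nu\ge1$, and now let $u$ vary in $\Lambda$. For a family $r=(r_i)_{z_i\in\Lambda}$ in $\mathbb C(\Lambda)$, define
$$\mu_k(g)=\sum r_i\,g(z_i-u)$$
on forms $g$ of degree $k$ on the direction space of $\Lambda$. Call $r\ne0$ a *homogeneous relation of excess $\varepsilon\ge0$* if:

- $\mu_s=0$;
- each $r_i$ is homogeneous of degree $-(s+\nu-1-\varepsilon)$ about $z_i$;
- each $r_i$ has poles only along hyperplanes of $\Lambda$.

Thus $\lambda$ is a homogeneous relation of excess $0$ on $\mathbb C^n$.

**Lemma 3.** *Let $r$ be a homogeneous relation of excess $\varepsilon$ on $\Lambda$.*

1. *If $\Lambda\ne\mathbb C^n$, then $\varepsilon\le s-1$, $\mu_k=0$ for $s-\varepsilon\le k\le s$, and $\mu_{s-\varepsilon-1}\ne0$.*
2. *Let $\nu\ge2$. Every nonzero $r_i$ has a pole. If $m\ge1$ is the maximal pole order of $r$ along a hyperplane $T=\{f=0\}\subset\Lambda$, then $(f^mr)|_T$ is a homogeneous relation of excess $\varepsilon+m-1$ on $T$.*
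3. *If $\nu=1$, at least $\varepsilon+2$ of the $r_i$ are nonzero.*

*Proof.* (1) For $k\geq 1$, the differentiation in Proposition 2 shows that $\mu_k=0$ implies $(s-\varepsilon-k)\mu_{k-1}=0$. By Lemma 1, $\mu_0,\dots,\mu_s$ cannot all vanish. The three assertions follow.

(2) By (1), or because $\varepsilon=0$ when $\Lambda=\mathbb C^n$ and $r=\lambda$, the degree of $r_i$ is negative. (On $\mathbb C^n$ we only ever use $r=\lambda$.) So $r_i$ has a pole, and its polar hyperplanes pass through $z_i$ by homogeneity. The last assertion follows by restriction and comparison of degrees.

(3) Here $r_i=c_i(z_i-u)^{\varepsilon-s}$ with $c_i\in\mathbb C$. By (1), $\sum c_i(z_i-u)^j=0$ for $0\le j\le\varepsilon$. Apply Vandermonde's determinant. ∎

**Proof of Theorem A.** Suppose no three points are collinear. Consider the homogeneous relations obtained from $\lambda$ by repeated use of Lemma 3(2). Each can be restricted further until we reach a line, where the excess must be $0$ by Lemma 3(3). So all of them have excess $0$, and all their poles are simple when $\nu\ge2$.

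*Claim.* If such a relation on $\Lambda$ has $r_i\ne0$, then no nonzero form of degree $s$ on the direction space of $\Lambda$ vanishes at all $z_j-z_i$ with $z_j\in Z\cap\Lambda$.

For $\nu=1$ this holds because $\Lambda$ contains a second point of $Z$. For $\nu\ge2$, the function $r_i$ has simple poles and degree $-(s+\nu-1)$. So it has more than $s$ distinct polar hyperplanes. Each carries a restricted relation with nonzero $i$-th entry. By induction, a form as in the claim vanishes on the direction spaces of all these hyperplanes, and hence is zero. This proves the claim.

For $\Lambda=\mathbb C^n$ the claim gives $\dim R_s\le N-1=h(s)$. Hence $\mathcal I_s=0$, and
$$\binom{s+n-2}{n-2}=h(s)-h(s-1)=h(1)-h(0)=n-1 .$$
Since $n\ge3$, this forces $s=1$ and $N=n+1$. For a complete intersection, $s=1$ means $\sum(d_j-1)=2$, so $n=3$ and $N=4$. ∎

## 4. Counting poles in $\mathbb P^3$

From now on $Z\subset\mathbb P^3$ is $(a,b)$-geproci. Thus $N=ab$ and $s+2=a+b-1$.

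**Lemma 4.** *Every pole of $\lambda$ has order at most $a-1$.*

*Proof.* Let $m\geq1$ be the maximal pole order along a plane $T$. Its leading coefficient $r$ has excess $m-1$. A cone of degree $a$ through $Z$ with vertex off $T$ restricts to a nonzero polynomial $\psi$ of degree $\le a$ on $T$, vanishing on $Z\cap T$.

Expand $\psi(u+v)=\sum_{j=0}^a\psi_j(u,v)$ into forms in $v$. For every $g$ of degree $s-m$,
$$0=\sum_i r_i\,g(v_i)\psi(z_i)=\psi(u)\,\mu_{s-m}(g)+\sum_{j=1}^a\mu_{s-m+j}(g\psi_j).$$
If $m\ge a$, the last sum vanishes by Lemma 3(1). Then $\mu_{s-m}=0$, contradicting the same lemma. ∎

### 4.1. A Hankel matrix

Write $\mathcal I=(F,G)$ with degrees $a,b$. Take $F\in\mathbb C[u][v]$ primitive, meaning that its coefficients have no common factor. Define $J_i\in K^*$ by
$$(\nabla_vG\times\nabla_vF)(v_i)=J_i\,v_i .$$
By the Euler–Jacobi formula [GH, Ch. 5], $(1/J_i)$ is a relation of degree $s$. Scale $G\in K[v]$ so that $\lambda_i=1/J_i$.

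Let $\mathcal S$ be any finite set of irreducible polynomials containing all factors of the numerators and denominators of the $\lambda_i$. Choose affine coordinates $u=(u_1,u_2,t)$ whose $t$-axis has a general direction $q$. Then:

- $q$ is parallel to no $z_i-z_j$;
- $\deg_tf=\deg f$ for $f\in\mathcal S$, so $\deg_t\lambda_i=-(s+2)$;
- no $f\in\mathcal S$ divides $F(u,q)$;
- $q\cdot\nabla_vF(v_i)\neq0$ for all $i$.

Put
$$x_i=v_{i2}/v_{i1},\qquad y_i=v_{i3}/v_{i1},\qquad \tilde\lambda_i=\lambda_iv_{i1}^s .$$
The $x_i$ are distinct elements of $\mathbb C(u_1,u_2)$, and each $y_i$ is a polynomial of degree one in $t$ over that field. For a new variable $x$, define
$$c_k=\sum_i\frac{\tilde\lambda_i\,y_i^k}{x-x_i},\qquad H=(c_{k+l})_{0\le k,l<a}.$$
We have $\sum\tilde\lambda_ix_i^jy_i^k=0$ for $j+k\le s$. Expanding at $x=\infty$ gives the first of the following bounds, and the second is immediate:
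$$\deg_xc_k\le k-(s+2),\qquad \deg_tc_k\le k-(s+2)\qquad(k\le s+1). \tag{5}$$

Let $\partial=\partial/\partial u_1+x\,\partial/\partial u_2$. Then
$$\partial c_k+\partial_tc_{k+1}=0\qquad(0\le k\le s). \tag{6}$$
Indeed, $c_k=\sum\lambda_iv_{i1}^{s+1-k}v_{i3}^k/\ell_i$, where $\ell_i=xv_{i1}-v_{i2}$ is killed by $\partial$ and $\partial_t$. So the left side of (6) is
$$\sum_i\frac{v_{i1}^{s-k}v_{i3}^k}{\ell_i}\Bigl(v_i\cdot\nabla\lambda_i-(s+2)\lambda_i+\ell_i\frac{\partial\lambda_i}{\partial u_2}\Bigr)=\frac{\partial}{\partial u_2}\sum_i\lambda_iv_{i1}^{s-k}v_{i3}^k=0 .$$

Dehomogenize by $v=(1,x,y)$. Put $F_0=F/F(u,q)$, which is monic of degree $a$ in $y$, and $G_0=F(u,q)\,G$. For $k\le s+1$,
$$c_k=\sum_{F_0(x,\eta)=0}\frac{\eta^k}{(\partial_yF_0\cdot G_0)(x,\eta)}=\text{coefficient of }y^{a-1}\text{ in }\bigl(y^k/G_0 \bmod F_0\bigr). \tag{7}$$
The second equality is Lagrange interpolation. For the first, note that the right side has only simple poles, at the $x_i$, with residues $\tilde\lambda_iy_i^k$ because $\lambda_i=1/J_i$. It also vanishes at $x=\infty$: it homogenizes to degree $k-(s+2)<0$, and $F,G$ have no common zero on the line at infinity.

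Let $M_G$ be the matrix of multiplication by $G_0$ on $K(x)[y]/(F_0)$ in the basis $1,\dots,y^{a-1}$. Since $2a-2\le s+1$, formula (7) gives
$$HM_G=H_F, \tag{8}$$
where $(H_F)_{kl}$ is the coefficient of $y^{a-1}$ in $y^{k+l}\bmod F_0$. Here $\det H_F=\pm1$, and $\det M_G$ is the resultant of $F_0,G_0$. Together with (5), this gives
$$\det H=\frac{\delta}{\prod_i(x-x_i)},\qquad \delta\in K^*,\qquad \deg_t\delta\le a(a-1)-a(s+2)=-N. \tag{9}$$

### 4.2. A local inequality

Fix an irreducible $f\in\mathbb C[u]$ with $\deg_tf>0$. Extend $\operatorname{ord}_f$ to $K(x)$ by the Gauss valuation; "integral" refers to this valuation. The $x_i,y_i$ are integral, and $v_{i1}$ and $x-x_i$ are units. The *pole order* of an element is $-\operatorname{ord}_f$, and it may be negative. Let $m_i$ be the pole order of $\lambda_i$.

An invertible matrix over $K(x)$ has Smith form $\operatorname{diag}(f^{-e_1},f^{-e_2},\dots)$ with $e_1\ge e_2\ge\cdots$. Call the $e_j$ its *pole exponents*. The sum $e_1+\dots+e_p$ is the maximal pole order of a $p\times p$ minor. For a set $I$ of integers, write $\Sigma I$ for the sum of its elements.

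**Lemma 5.** *Let $M=(M_{kl})_{0\le k,l<P}$ be invertible, with*
$$M_{kl}=\sum_i\frac{w_i\,\omega_{ik}\omega_{il}}{x-x_i},\qquad \deg_xM_{kl}\le k+l-(s+2),$$
*where $w_i,\omega_{ik}\in K$ and the $\omega_{ik}$ are integral. Suppose exactly $p$ pole exponents of $M$ exceed $\tau$. Let $I,I'$ be the row and column sets of a $p\times p$ minor of maximal pole order. Then at least $p(s+2)-\Sigma I-\Sigma I'$ of the $w_i$ have pole order greater than $\tau$.*

*Proof.* Assume $p>0$, and let $B$ be the chosen submatrix. By Cramer's rule, the entries of $B^{-1}$ have order at least $e_p>\tau$. Write $B=B'+B''$, where $B'$ collects the $n'$ terms in which $w_i$ has pole order greater than $\tau$. Then $B^{-1}B''\equiv0\pmod f$. So $\det B$ and $\det B'$ have the same nonzero leading coefficient along $f$.

This coefficient is a rational function of $x$. Computed from $B$, it has degree at most $\Sigma I+\Sigma I'-p(s+2)$. By Cauchy–Binet, $\det B'$ is a polynomial in $x$ divided by a product of $n'$ factors $x-x_i$. So the same degree is at least $-n'$. ∎

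**Proposition 6.** *Let $e_1\ge\dots\ge e_a$ be the pole exponents of $H$. Then*
$$\sum_im_i\ \ge\ (s+2)\sum_je_j .$$
*If equality holds, then either all $m_i$ and $e_j$ vanish, or there is $m>0$ such that $(e_j)=(m,0,\dots,0)$, exactly $s+2$ of the $m_i$ equal $m$, and the others vanish.*

*Proof.* Write $z^\pm=\max(\pm z,0)$. We treat negative and positive parts separately.

**Step 1: negative parts.** We show that $\sum m_i^-\le(s+2)\sum e_j^-$, with equality only if both sides vanish. This is clear for $f\notin\mathcal S$, so assume $f\in\mathcal S$. Then $F_0$ is integral.

Apply Lemma 5 to $H$ and an integer $\tau<0$. Since $N=a(s+2)-a(a-1)$, we get
$$\#\{i:m_i\le\tau\}\le(s+2)(a-p)-\Sigma I^c-\Sigma I'^c,$$
with complements taken in $\{0,\dots,a-1\}$. Here $a-p=\#\{j:e_j\le\tau\}$.

If $p<a$, the minor can be chosen with $\Sigma I^c+\Sigma I'^c>0$. Otherwise $p=a-1$, and the $(0,0)$ entry of $H^{-1}$ is its only entry of minimal order. The integral companion matrix $C$ of $F_0$ satisfies $CH^{-1}=H^{-1}C^{\mathsf T}$, by (7). Taking leading coefficients would give $E_{10}=E_{01}$ for the elementary matrices, which is false.

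Summing over $\tau<0$ finishes Step 1.

If no $m_i$ is positive, then $H$ is integral and the proof is complete. So assume $m=\max m_i>0$. By Proposition 2 and Lemma 4, $f$ is linear and $m\le a-1$.

We may take $f=t$. This coordinate change keeps $u_1,u_2,q$ and adds a linear polynomial in $x$ to $y$. By (7), it changes $H$ by an integral unipotent congruence. Now $t$ divides $y_i$ whenever $m_i>0$, so
$$c_k\text{ has pole order at most }\max(m-k,0). \tag{10}$$
The function $c_0$ has pole order exactly $m$, because the $x_i$ are distinct modulo $t$.

**Step 2: an Artinian algebra.** Put $\Bbbk=\mathbb C(u_1,u_2,x)$, $S=\Bbbk[[t,y]]$ and $\mathfrak n=(t,y)$. Define a $\Bbbk$-linear functional by
$$\varphi(t^jy^k)=\operatorname{Res}_{t=0}t^jc_k\,dt .$$
It is nonzero, and it kills $\mathfrak n^m$ by (10). Let
$$\mathfrak a=\{g:\varphi(gS)=0\},\qquad A=S/\mathfrak a,\qquad P=\dim A/tA,\qquad E=\dim A .$$
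Then $1\le P\le m<a$, and $\varphi(gg')$ is a perfect pairing on $A$.

For $P\le p\le a$, the elements $1,\dots,y^{p-1}$ generate $A$ over $\Bbbk[[t]]$. The kernel of $\Bbbk[[t]]^p\to A$ consists of the vectors $\gamma$ with $H_p\gamma$ integral, where $H_p$ is the leading $p\times p$ block of $H$. Comparing $p=P$ with $p=a$ shows that $H$ has exactly $P$ positive pole exponents, that their sum is $E$, and that they are the pole exponents of $H_P$.

We claim that
$$\mathfrak a\subset\mathfrak n^P,\qquad \mathfrak n^PA=t\,\mathfrak n^{P-1}A,\qquad (\mathfrak a:\mathfrak n^{P-1})\subset\mathfrak n^P . \tag{11}$$

Let $\partial$ act on coefficients and put $\mathcal D=\partial+y\,\partial_t$. By (6) and integration by parts, $\varphi(\mathcal Dg)=\partial\varphi(g)$. (Monomials of $y$-degree greater than $s$ contribute zero to both sides.) Hence $\mathcal D\mathfrak a\subset\mathfrak a$.

Take an element of $\mathfrak a$ of minimal $\mathfrak n$-adic order $o$. If its leading form is divisible by exactly $t^j$ with $j>0$, applying $\mathcal D$ lowers $j$ by one. So some element of $\mathfrak a$ has a leading form containing $y^o$. This gives $o=P$, the first assertion of (11). It also gives $y^P\in t\mathfrak n^{P-1}+\mathfrak n^{P+1}+\mathfrak a$, and the second assertion follows by Nakayama's lemma.

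For the third, put $\mathfrak b=(\mathfrak a:\mathfrak n^{P-1})$. The module $S/\mathfrak b$ is dual to $\mathfrak n^{P-1}A$, which needs exactly $P$ generators. So the socle of $S/\mathfrak b$ has dimension $P$. The socle lies in the kernel of a general linear form $\ell$ on $S/\mathfrak b$. That kernel has dimension $\dim S/(\mathfrak b,\ell)$, which is the order of $\mathfrak b$. This proves (11).

**Step 3: positive parts.** Let $M=(t^{-k-l}c_{k+l})_{0\le k,l<P}$. Its pole exponents sum to $E+P(P-1)$.

By (11), the monomials $t^{P-1-k}y^k$, $0\le k<P$, generate $\mathfrak n^{P-1}A$ over $\Bbbk[[t]]$. Suppose $\gamma\in\Bbbk[[t]]^P$ and $t^{2P-2}M\gamma$ is integral. Then $\sum\gamma_kt^{P-1-k}y^k$ lies in $\mathfrak b\subset\mathfrak n^P$, so $t$ divides $\gamma$. Hence every pole exponent of $M$ is at least $2P-1$. By (10), each is at most $\max(m,2P-2)$, and so at most $m$. Therefore
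$$E+P(P-1)\le Pm. \tag{12}$$

The matrix $M$ has the form required in Lemma 5:

- for $z_i$ on the plane $t=0$, take $w_i=\tilde\lambda_i$ and $\omega_{ik}=(y_i/t)^k$;
- for the other points, take $w_i=t^{2-2P}\tilde\lambda_i$ and $\omega_{ik}=t^{P-1-k}y_i^k$.

In the second case $w_i$ has pole order at most $2P-2$. Let $p(\tau)$ be the number of pole exponents of $M$ exceeding $\tau$. For $\tau\ge2P-2$, Lemma 5 gives
$$\#\{i:m_i>\tau\}\ge p(\tau)\,(s+4-2P). \tag{13}$$
This also holds for $0\le\tau<2P-2$, by monotonicity and because $p(2P-2)=P$. Sum (13) over the integers $\tau\ge0$ and use (12):
$$\begin{aligned}\sum m_i^+-(s+2)E&\ge(s+4-2P)\bigl(E+P(P-1)\bigr)-(s+2)E\\&=(P-1)\bigl(P(s+4-2P)-2E\bigr)\\&\ge P(P-1)(s+2-2m).\end{aligned}$$

Since $m\le a-1$, we have $s+2-2m\ge b-a+1>0$. Thus $\sum m_i^+\ge(s+2)\sum e_j^+$. Equality forces $P=1$. Then $E=m$, and equality in (13) says that exactly $s+2$ of the $m_i$ exceed $\tau$ for each $0\le\tau<m$. Combining this with Step 1 proves the proposition. ∎

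### 4.3. The global count

Call a plane *polar* if $\lambda$ has a pole along it.

**Proposition 7.** *There are exactly $N$ polar planes. Each contains at least $a+b-1$ points of $Z$, and each point of $Z$ lies on at least $a+b-1$ of them.*

*Moreover, for every irreducible $f$ with $\deg_tf>0$, the pole exponents of $H$ are $(1,0,\dots,0)$ if $f$ defines a polar plane, and $(0,\dots,0)$ otherwise.*

*Proof.* Sum over the irreducible $f$ with $\deg_tf>0$. By the choice of $q$ and by (9),
$$\sum_f\deg_tf\cdot\sum_im_i(f)=N(s+2),\qquad \sum_f\deg_tf\cdot\sum_je_j(f)=-\deg_t\delta\ge N .$$
So equality holds in Proposition 6 for every $f$. In particular, no $\lambda_i$ vanishes along a surface in $\mathbb C^3$.

On a polar plane $T$, the leading coefficient $r$ is a relation of degree $s$ on exactly $s+2$ distinct points of $\mathbb P^1_{\mathbb C(T)}$. Hence
$$r_i=\rho\Big/\prod_{j\ne i}\det(v_i,v_j)$$
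for some $\rho\in\mathbb C(T)^*$, where $i,j$ run over these points. Each factor $\det(v_i,v_j)=\det(v_i,z_j-z_i)$ is linear in $v_i$. So $\rho$ is homogeneous of degree $m-1$ about each of these points. They span $T$, so subtracting Euler identities shows that $\rho$ is constant. Thus $m=1$.

Each $\lambda_i$ therefore has exactly $s+2$ polar planes, and each polar plane is a pole of exactly $s+2$ of the $\lambda_i$. Double counting gives $N$ polar planes. ∎

## 5. The cones come from line complexes

The line through $u$ with direction $v$ has Plücker coordinates $(v,u\times v)$. The operator $D=v\cdot\nabla_u$ differentiates along the fibres of the map from pointed lines to $Q$. By (4) and Euler's identity, $D\mathcal I\subset\mathcal I$.

**Proposition 8.** *The generators $F,G$ of $\mathcal I$ can be chosen to be forms in the Plücker coordinates with constant coefficients.*

*Proof.* Given any irreducible $f\in\mathbb C[u]$, we may include it in $\mathcal S$ before choosing $q$. Then $F(u,q)$ is a unit at $f$. By (8) and Proposition 7,
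$$M_G\text{ is integral at }f\text{ and has corank at most one modulo }f. \tag{14}$$
In particular, the remainder of $G_0$ modulo $F_0$ is integral at $f$. Changing $q$ alters the normalization of $G$ only by a constant.

**Case $a<b$.** Now $2a-1\le s+1$. By (7), the lower coefficients $\gamma$ of $F_0$ satisfy
$$H\gamma=-(c_a,\dots,c_{2a-1})^{\mathsf T}.$$
Suppose an irreducible $f$ with $\deg_tf>0$ divides $F(u,q)$. Then $f\notin\mathcal S$, so the $c_k$ and $H^{-1}$ are integral at $f$. Hence $F_0$ is integral, and $f$ divides $F=F(u,q)F_0$. This contradicts primitivity.

So $F(u,q)$ is independent of $t$, that is, $(DF)(u,q)=0$. Since $q$ is general, $DF=0$. Thus $F$ is a section of $\mathcal O_Q(a)$ away from the plane of lines at infinity, and it extends over that plane by Hartogs' theorem. Let $W\subset Q$ be its zero divisor. It does not depend on the chart, so we may assume that $W$ does not contain all lines at infinity.

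Write $DG=\ell G+gF$ with $\ell\in R_1$. For a form $B\in\mathcal I_k$, equation (4) gives
$$(v_i\cdot\nabla)\bigl[(\nabla_vB)(u,v_i)\bigr]=(\nabla_vDB)(u,v_i)-k\,(\nabla_vB)(u,v_i).$$
Apply this to $F$ and $G$ in the definition of $J_i$. We obtain
$$v_i\cdot\nabla J_i=\bigl(\ell(v_i)-(a+b-1)\bigr)J_i .$$
But $J_i=1/\lambda_i$ is homogeneous of degree $a+b-1$ about $z_i$. So $\ell(v_i)=0$ for all $i$. Hence $\ell=0$ and $DG\equiv0\pmod F$.

By (14), the class of $G$ modulo $F$ is regular for $u$ outside a closed set of dimension at most one. It is killed by $D$, so it descends to a section of $\mathcal O_W(b)$ away from the lines at infinity and finitely many other lines. The omitted set has codimension at least two in $W$. Since $W$ is a complete intersection in $\mathbb P^5$, the section extends to $W$ and lifts to a form of degree $b$.

**Case $a=b\ge3$.** The cones of degree $a$ with varying vertex form the bundle $\operatorname{Sym}^a(\Omega_{\mathbb P^3}(2))$, whose space of global sections is $H^0(Q,\mathcal O(a))$. Let $\mathcal E$ be its saturated subsheaf with generic fibre $\mathcal I_a$. It is reflexive of rank two. Since $\mathcal I_{a+1}=R_1\otimes\mathcal I_a$, the operator $D$ defines a rational connection on $\mathcal E$, independently of the chart.

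Given a prime divisor, choose a chart meeting it, and let $f$ be its equation. By (14), $F_0$ and the remainder of $G_0$ are integral, and their reductions have a common factor of degree at most one. Since $a\ge3$, these reductions have no linear syzygy. So the two forms are a local basis of $\mathcal E$, and their products with the three variables are a basis of the integral elements of $\mathcal I_{a+1}$. Hence the connection has no pole along $f$.

By reflexivity the connection is regular everywhere. A coherent sheaf with a connection in characteristic zero is locally free, and a bundle with a connection on $\mathbb P^1$ is trivial. Thus $\mathcal E$ is trivial on every line, and so it is trivial [OSS, Ch. I, Thm. 3.2.1]. A basis of its global sections gives the required forms.

**Case $a=b=2$.** Take $Z$ to be the coordinate points, and use $p_{01}p_{23}$ and $p_{02}p_{13}$. ∎

## 6. Proofs of Theorem B and Corollary C

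**Proof of Theorem B.** Take $F,G$ as in Proposition 8, and let $X=V(F,G)\subset Q$.

*Part (2).* The scheme $X$ meets a general $\alpha_u$ in a finite set, so it contains no divisor of $Q$. It is therefore a complete intersection surface of degree $2ab$. It contains the $ab$ planes $\alpha_z$, $z\in Z$.

If $T\in Z^\vee$, then $F$ and $G$ vanish on more than $b$ lines $\alpha_z\cap\beta_T$ of the plane $\beta_T$. So $\beta_T\subset X$. By Proposition 7, $Z^\vee$ contains the $ab$ polar planes. Comparing degrees shows that $Z^\vee$ is exactly the set of polar planes and that $X$ is the reduced union of these $2ab$ planes.

*Parts (1) and (3).* Put the origin at $z\in Z$. Then
$$F=(u\times v)\cdot\theta_F(v)+O(u^2),\qquad G=(u\times v)\cdot\theta_G(v)+O(u^2),$$
with homogeneous polynomial vector fields $\theta_F,\theta_G$ of degrees $a-1$ and $b-1$. If $z\in T\in Z^\vee$, vanishing on $\beta_T$ shows that both fields are tangent to $T$. So $\det(v,\theta_F,\theta_G)$ vanishes on $T$.

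This determinant has degree $a+b-1$. It is nonzero because $X$ is smooth at the general point of $\alpha_z$. With Proposition 7, it follows that exactly $a+b-1$ planes of $Z^\vee$ pass through $z$, and that the determinant is a constant multiple of the product of their equations. This is Saito's criterion [S] for $v,\theta_F,\theta_G$ to be a basis of the logarithmic vector fields, which proves (3). Double counting incidences completes (1).

*Part (4).* The exponents in (3) are positive, so the planes of $Z^\vee$ through $z$ meet only in $z$. Hence $Z^\vee$ spans the dual space.

For a general plane $T_0$, the forms $F,G$ cut out on $\beta_{T_0}$ the $ab$ distinct points $[T\cap T_0]$, $T\in Z^\vee$. These points are the projection of $Z^\vee$ from $[T_0]$. So $Z^\vee$ is $(a,b)$-geproci. By (1), $Z\subset Z^{\vee\vee}$, and both sets have $ab$ elements.

*Part (5).* In the standard chart of $2\times2$ matrices centred at the given line, $X$ is locally the cone over a curve on the smooth quadric $\det=0$. This curve consists of $k$ lines of one ruling and $l$ lines of the other. The cone is a complete intersection at its vertex, so the homogeneous ideal of the curve has two generators.

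If $\max(k,l)\ge2$, the curve is not planar, so the quadric can be taken as one of the generators. The curve is then cut on the quadric by a single form, and $k=l$. ∎

**Proof of Corollary C.** Write $k_L=|L\cap Z|$.

(1) Counting points gives $\sum_L(k_L-1)=ab-1$. Counting pairs of planes through $z$ and using Theorem B(5) gives $\sum_L\binom{k_L}2=\binom{a+b-1}2$. Subtract the first identity from the second.

For the other parts we use two observations.

- If $k_L>a$, the general projection of $L$ is a component of the curve of degree $a$. Hence $k_L=b$.
- If $a<b$, any two lines with $b$ points are skew. Otherwise a plane would contain at least $2b-1>a+b-1$ points.

(2) Four noncoplanar points form a grid, so assume $b\ge3$. A line with at least three points of $Z$ lies on the quadric. Let $k\le k'$ be the numbers of points on the two ruling lines through $z\in Z$. The observations give $k\le a$ and $k'\le b$. By (1), $k'=b$, and $k=a$ if $a\ge3$.

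If $a=2$, then $Z$ consists of $b$ points on each of two skew lines, which is a grid. If $a\ge3$, take a ruling line with $a$ points. The lines of the other ruling through these points are $a$ skew lines with $b$ points each, so they cover $Z$. In the same way, $b$ lines of the first ruling cover $Z$. So $Z$ is a grid.

(3) Fix $z\in Z$ and put $\theta=\theta_F$, which is not a multiple of $v$. We use the classical extactic polynomial
$$\det\bigl(v,\theta,(\theta\cdot\nabla)\theta\bigr)$$
(see [P]). It has degree $3a-3$ and vanishes on each of the $a+b-1$ planes of $Z^\vee$ through $z$. If $b\ge2a-1$, it is therefore zero.

Then all leaves of the foliation of $\mathbb P^2$ defined by $\theta$ lie on lines. These lines can meet only at the finitely many singular points of the foliation, so they form a pencil with some centre $[p]$. Thus $v\times\theta=g\,(v\times p)$ for a nonzero form $g$ of degree $a-1$.

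If $\theta$ is tangent to a plane through $z$ not containing the direction $p$, then $g$ vanishes on that plane. So at least $b$ of the $a+b-1$ planes contain the line through $z$ with direction $p$. By Theorem B(5) and the first observation, this line has exactly $b$ points of $Z$. Every point of $Z$ lies on such a line, and these lines are skew by the second observation. ∎

## References

[C1] L. Chiantini, Ł. Farnik, G. Favacchio, B. Harbourne, J. Migliore, T. Szemberg, J. Szpond, *Configurations of points in projective space and their projections*, arXiv:2209.04820.

[C2] The same authors, *Combinatorics of skew lines in $\mathbb P^3$ with an application to algebraic geometry*, arXiv:2308.00761.

[C3] The same authors, *Interpolation on concurrent lines and the geproci property in positive characteristic*, arXiv:2609.03024.

[CM] L. Chiantini, J. Migliore, *Sets of points which project to complete intersections, and unexpected cones*, Trans. Amer. Math. Soc. 374 (2021).

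[GH] P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[HMN] B. Harbourne, J. Migliore, U. Nagel, *Unexpected hypersurfaces and their consequences: a survey*, arXiv:2303.13317.

[K] M. Kreuzer, *On the canonical module of a 0-dimensional scheme*, Canad. J. Math. 46 (1994).

[MPS] R. Moschetti, G. P. Pirola, L. Stoppino, *Conic linear series and pencils of plane quartics*, arXiv preprint, November 2025.

[OSS] C. Okonek, M. Schneider, H. Spindler, *Vector Bundles on Complex Projective Spaces*, Birkhäuser, 1980.

[P] J. V. Pereira, *Vector fields, invariant varieties and linear systems*, Ann. Inst. Fourier 51 (2001).

[PSS] P. Pokora, T. Szemberg, J. Szpond, *Unexpected properties of the Klein configuration of 60 points in $\mathbb P^3$*, arXiv:2010.08863.

[S] K. Saito, *Theory of logarithmic differential forms and logarithmic vector fields*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980).

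[WZ] P. Wiśniewska, M. Zięba, *Generic projections of the $H_4$ configuration of points*, arXiv:2107.08107.
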